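# THE LAWRENCE–KRAMMER IMAGE IS THIN IN ITS UNITARY GROUP

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The Lawrence–Krammer representation of Bₙ preserves a sesquilinear form over Z[q^{±1}, t^{±1}]. For every n ≥ 5 we show that its image has infinite index in the isometry group of this form, even modulo scalars. The index stays infinite if the isometries are required to agree with braids modulo any ideal at which the representation has non-central kernel. One of the extra isometries is an integer combination of three braid matrices, so it preserves every invariant lattice. The main tools are a new action of the braid Torelli group by isometries, and Krammer's formula for word length in terms of the variable t.

## 1. Introduction

Let Λ = Z[q^{±1}, t^{±1}] and N = n(n−1)/2. The Lawrence–Krammer representation ρ : Bₙ → GL_N(Λ) is faithful [2, 7]. Budney [6] and Song [14] found a non-singular sesquilinear form that it preserves. The image is Zariski dense, by Marin [10], and Stoimenow [16] proved density in the compact unitary group at suitable parameters. It is therefore natural to ask whether the braid group is essentially the isometry group of the form, perhaps after imposing some congruence conditions.

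For the Burau representation the description of the image is Problem 14 of Birman's book [4]. Squier [15] found the invariant form. Salter [12] proposed a description by unitarity and a few further conditions, proved a density theorem supporting it, and raised the problem of determining the images of other representations. Lee disproved Salter's description for three strands [8], and for four strands assuming faithfulness [9].

We show that for n ≥ 5 no description of this kind holds for the Lawrence–Krammer representation. The simplest witness is

E = ρ(σ₁³) + ρ(τ) − ρ(σ₁³τ), where τ = (σ₃σ₄)³.

This matrix is an isometry, and no non-trivial power of it is a scalar multiple of a braid matrix. It belongs to a family of isometries indexed by the braid Torelli group on n−2 strands, constructed in Section 3. Theorem 1 shows that none of these, apart from the identity, comes from a braid.

One might try to exclude such matrices by further conditions. For example, braid matrices are symmetric squares at t = −1, and they lie in prescribed subgroups modulo powers of q−1. Theorem 2 shows that this cannot succeed. Any condition that is read modulo an ideal at which ρ has non-central kernel leaves the index infinite, and so does any finite list of such conditions.

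The result is negative, and it does not give a replacement description of the image. The cases n = 3, 4 are not decided here. Nor is the index of the image in its congruence closure, where infinitely many ideals are used at once. We also do not address whether the discrete specializations of Scherich [13] are faithful.

## 2. Generalities on the Lawrence–Krammer representation

We use the conventions of [6].

**Definition 1.** Let Lₙ be the free Λ-module with basis v_{j,k}, 1 ≤ j < k ≤ n. The **Lawrence–Krammer representation** ρ is the following action of Bₙ on Lₙ:

| σᵢ · v_{j,k} | case |
|---|---|
| v_{j,k} | i ∉ {j−1, j, k−1, k} |
| q v_{i,k} + (q²−q) v_{i,j} + (1−q) v_{j,k} | i = j−1 |
| v_{j+1,k} | i = j ≠ k−1 |
| q v_{j,i} + (1−q) v_{j,k} − (q²−q)t v_{i,k} | i = k−1 ≠ j |
| v_{j,k+1} | i = k |
| −tq² v_{j,k} | i = j = k−1 |

Write K = Q(q,t). The intersection form ⟨ , ⟩ of [6] is non-singular over K and Bₙ-invariant. It is sesquilinear for the involution that inverts q and t. We will not need its entries.

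**Definition 2.** Let Gₙ ⊂ GL_N(Λ) be the group of isometries of ⟨ , ⟩. Let Hₙ ⊂ Gₙ be the group of matrices ±qᵃtᵇρ(g), with a, b ∈ Z and g ∈ Bₙ. For an ideal I ⊂ Λ, let Gₙ(I) be the group of isometries congruent to the identity modulo I.

The **t-span** of a non-zero matrix over Λ is the difference between the largest and smallest exponents of t in its entries. It is subadditive under products, and multiplication by a unit of Λ does not change it.

Besides faithfulness, we use three published results.

- **Krammer** [7, Theorem 6.1]. In Krammer's basis, let k and l be the smallest and largest exponents of t in the matrix of g. Then the length of g with respect to the permutation braids and their inverses is max(l−k, l, −k).
- **Marin** [10]. The group ρ(Bₙ) is Zariski dense in GL_N over the algebraic closure of K.
- **Bigelow** [1]. The Burau representation of Bₙ is not faithful for n ≥ 5.

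**Lemma 1.** For each D, the elements of Hₙ of t-span at most D form finitely many classes modulo scalars.

**Proof.** After t is replaced by −t, Krammer's matrices are conjugate to ours by a fixed matrix over K (see [3, 7]). Such a conjugation changes the orders of a matrix at t = 0 and t = ∞ by bounded amounts. So if ρ(g) has t-span at most D, then l−k is bounded in terms of D and n.

The full twist acts by the scalar q^{2n}t². Multiplying g by a power of it, we may assume k ∈ {0,1}. Then g has bounded length in a finite generating set. ∎

**Lemma 2.** Let A be a normal subgroup of Bₙ that is not contained in the center. Then the Zariski closure of ρ(A) contains SL_N.

**Proof.** By Marin's theorem the closure is normal in GL_N. Since ρ is faithful and A is not central, the closure contains a non-scalar matrix. A normal algebraic subgroup of GL_N with this property contains SL_N. ∎

## 3. A little of the braid Torelli group

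Throughout the rest of the paper n ≥ 5. Put s = ρ(σ₁) and B′ = ⟨σ₃, …, σ_{n−1}⟩ ≅ B_{n−2}. The group B′ commutes with σ₁, so it preserves each eigenspace of s. We will let a braid act on one eigenspace and fix the others. This always gives an isometry over K, and the point is to decide when its entries lie in Λ.

### 3.1. A Burau submodule

For 3 ≤ l ≤ n put f_l = v_{1,l} − v_{2,l}, and let F be the Λ-span of these vectors. Definition 1 gives

(1) (1−s)v_{1,l} = f_l,

(2) (1−s)v_{2,l} = −q f_l − (q²−q)v_{1,2},

(3) (1−s)v_{1,2} = (1+tq²)v_{1,2},

and s fixes v_{j,k} for j ≥ 3. Subtracting (2) from (1) gives

(4) s f_l = −q f_l − (q²−q)v_{1,2}.

Hence (s+tq²)(s+q)(s−1) = 0, so s is diagonalizable over K. Its eigenvalues 1, −q, −tq² are distinct, and the involution sends each to its inverse. Since s is an isometry, its three eigenspaces are mutually orthogonal. Let Q be the projection onto the (−q)-eigenspace along the other two.

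The group B′ fixes v_{1,2}. For i ≥ 3, the terms involving t cancel in the action on f_l, and we get

σᵢ fᵢ = f_{i+1},  σᵢ f_{i+1} = q fᵢ + (1−q) f_{i+1},  σᵢ f_l = f_l otherwise.

So B′ acts on F by the unreduced Burau representation, which we denote by ψ.

Let W ⊂ F consist of the vectors whose coefficients sum to zero. The action ψ preserves the sum of the coefficients, so (ψ(h)−1)F ⊂ W for every h ∈ B′. By (4), s acts on W as −q.

**Lemma 3.** For h ∈ B′, the operator D_h = (ρ(h)−1)(1−s) satisfies

D_h v_{1,l} = (ψ(h)−1)f_l,  D_h v_{2,l} = −q(ψ(h)−1)f_l  (l ≥ 3),

and it kills every other basis vector. Moreover D_h = (1+q)(ρ(h)−1)Q.

**Proof.** The formulas follow from (1)–(3), because h fixes v_{1,2}. They show that the image of D_h lies in W, so D_h = QD_h. Now Q commutes with ρ(h), and Q(1−s) = (1+q)Q. ∎

### 3.2. The new isometries

**Definition 3.** The **braid Torelli group** T ⊂ B′ consists of the braids h with ψ(h) ≡ 1 modulo 1+q. See [5] for this group and its relation to the hyperelliptic Torelli group. For h ∈ T define

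M_h = 1 + (1+q)^{−1}(ρ(h)−1)(1−s).

**Proposition 1.** The map h ↦ M_h is a homomorphism T → Gₙ. Every M_h has entries in Z[q^{±1}], fixes v_{1,2}, and restricts to ψ(h) on F. The image of the homomorphism is isomorphic to ψ(T).

**Proof.** By Lemma 3,

M_h = ρ(h)Q + (1−Q).

Thus M_h acts as ρ(h) on the (−q)-eigenspace of s and as the identity on the other two. The eigenspaces are orthogonal, so M_h is an isometry over K. The same formula gives M_{hh′} = M_h M_{h′}.

The entries of D_h do not involve t, and for h ∈ T they are divisible by 1+q. Hence M_h and its inverse M_{h^{−1}} have entries in Z[q^{±1}].

Lemma 3 gives D_h v_{1,2} = 0 and D_h f_l = (1+q)(ψ(h)−1)f_l. So M_h fixes v_{1,2} and restricts to ψ(h) on F. Finally, ψ(h) = 1 implies D_h = 0. Therefore M_h = 1 exactly when ψ(h) = 1. ∎

### 3.3. A sum of three braids

**Proposition 2.** Let τ = (σ₃σ₄)³. Then τ² ∈ T, and E = M_{τ²} satisfies

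E = ρ(σ₁³) + ρ(τ) − ρ(σ₁³τ),  E^{−1} = ρ(σ₁^{−3}) + ρ(τ^{−1}) − ρ(σ₁^{−3}τ^{−1}).

There is a projection P of rank two, with entries in Q(q), such that

Eᵏ = 1 + (q^{6k}−1)P for all k ∈ Z.

**Proof.** Put u = f₃ − f₄ and u′ = f₄ − f₅, and let W₀ ⊂ W be their span. The formulas for ψ show that (ψ(h)−1)F ⊂ W₀ for every h ∈ ⟨σ₃, σ₄⟩. They also give

σ₃σ₄ u = u′,  σ₃σ₄ u′ = −q²u − q u′.

So σ₃σ₄ has characteristic polynomial x² + qx + q² on W₀, and τ acts there as q³. Consequently

ψ(τ²) − 1 = (1+q³)(ψ(τ)−1).

This shows that τ² ∈ T and E = 1 + (1−q+q²)D_τ.

The operator s acts as −q on the image of D_τ. Therefore

E − 1 = (1+s+s²)D_τ = (1−s³)(ρ(τ)−1),

which is the first formula.

The image of E−1 lies in W₀, and E acts on W₀ as ψ(τ²) = q⁶. Hence P = (E−1)/(q⁶−1) is a projection onto W₀ ⊗ K. This gives the formula for Eᵏ.

Finally, s³ρ(τ) acts on W₀ as −q⁶, so

(1−s^{−3})(ρ(τ)^{−1}−1) = s^{−3}ρ(τ)^{−1}(E−1) = (q^{−6}−1)P.

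This is the formula for E^{−1}. ∎

In particular, E and E^{−1} preserve every Bₙ-invariant submodule of Lₙ ⊗ K. This includes the full second homology module, which is larger than Lₙ [6, 11]. So the existence of E does not depend on the choice of invariant lattice.

## 4. On the image of the Lawrence–Krammer representation

**Theorem 1.** Let n ≥ 5.

(a) The group {M_h : h ∈ T} is infinite and meets Hₙ trivially. In particular, Hₙ has infinite index in Gₙ.

(b) If 2a + 3b ≤ n, then Gₙ contains a free abelian group of rank ab that meets Hₙ trivially.

**Proof.** (a) The group is infinite because it contains E.

Suppose M_h ∈ Hₙ. All powers of M_h have t-span zero. By Lemma 1, some power M_hʳ with r > 0 is a scalar. It fixes v_{1,2}, so it is the identity, and ψ(h)ʳ = 1.

If ψ(h) ≠ 1, write ψ(h) = 1 + (1+q)ᵐX, where m ≥ 1 and X is not divisible by 1+q. Then

ψ(h)ʳ ≡ 1 + r(1+q)ᵐX modulo (1+q)^{m+1},

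which is not the identity. Hence ψ(h) = 1, and so M_h = 1.

(b) Choose a pairs and b triples of consecutive strands, all disjoint. For a pair A and a triple C, let σ_A be the half twist on A and τ_C the full twist on C. Define

E_{A,C} = 1 + (1−ρ(σ_A³))(ρ(τ_C)−1).

A braid that moves A and C, as blocks, to the positions {1,2} and {3,4,5} conjugates this matrix to E. So E_{A,C} = 1 + (q⁶−1)P_{A,C} is an isometry, where P_{A,C} is a projection of rank two. These matrices commute, since they are polynomials in commuting braid matrices.

Braids in ⟨σ₆, …, σ_{n−1}⟩ fix W₀ pointwise. Conjugating back, the twist on any chosen pair or triple other than A and C fixes the image of P_{A,C} pointwise. If (A′,C′) ≠ (A,C), then E_{A′,C′} − 1 has a factor that kills this image. Hence P_{A′,C′}P_{A,C} = 0, and

∏ E_{A,C}^{k_{A,C}} = 1 + Σ (q^{6k_{A,C}}−1)P_{A,C}.

These matrices are pairwise distinct, so they form a free abelian group of rank ab. Their t-spans are bounded independently of the exponents. Each has 1 as an eigenvalue, since 2ab < N, so only the identity is a scalar.

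A non-trivial element of this group lying in Hₙ would therefore give infinitely many classes of bounded t-span, by taking its powers. This contradicts Lemma 1. ∎

Taking a = ⌊n/4⌋ and b = ⌊n/6⌋ gives abelian subgroups whose rank grows quadratically in n. The abelian subgroups of Bₙ have rank at most n−1, the dimension of a classifying space for Bₙ. So for large n the two groups are far apart even as abstract groups.

## 5. Conjugates of the image

We now impose extra conditions on the isometries. The powers of E may fail such a condition. Instead we conjugate by them a braid that the condition cannot see.

**Proposition 3.** Let w ∈ Bₙ, and suppose ρ(w) does not commute with P. Then the isometries

X_k = Eᵏρ(w)E^{−k},  k ∈ Z,

lie in infinitely many left cosets of Hₙ. Each coset contains X_k for only finitely many k.

**Proof.** The matrices E^{±k} do not involve t, so every X_k has the same t-span as ρ(w).

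Suppose X_k ∈ MHₙ for infinitely many k, with M ∈ Gₙ fixed. The corresponding matrices M^{−1}X_k lie in Hₙ and have bounded t-span. By Lemma 1, two of them differ by a scalar. So for some j ≠ 0,

Eʲρ(w)E^{−j} = cρ(w), with c = ±qᵃtᵇ.

Taking determinants gives c = ±1. The eigenvalues of conjugation by Eʲ on matrices are 1 and q^{±6j}, so c = 1. Thus ρ(w) commutes with Eʲ = 1 + (q^{6j}−1)P, and hence with P. This is a contradiction. ∎

**Definition 4.** For an ideal I ⊂ Λ, let A_I be the kernel of the reduction Bₙ → GL_N(Λ/I). Call I **unfaithful** if A_I is not contained in the center of Bₙ.

The group HₙGₙ(I) consists of the isometries that are congruent modulo I to an element of Hₙ. Its elements satisfy every condition modulo I that is satisfied by all of Hₙ.

**Theorem 2.** Let n ≥ 5 and let I be an unfaithful ideal. Then Hₙ has infinite index in HₙGₙ(I).

**Proof.** By Lemma 2, the Zariski closure of ρ(A_I) contains SL_N. Since P is not a scalar, some w ∈ A_I has a matrix that does not commute with P. The group Gₙ(I) is normal in Gₙ and contains ρ(w). It therefore contains every X_k of Proposition 3, and these lie in infinitely many cosets of Hₙ. ∎

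**Proposition 4.** Let n ≥ 5. The ideals (q−1) and (t+1) are unfaithful, and so is every ideal of finite index. A product of finitely many unfaithful ideals is unfaithful.

**Proof.** If I has finite index, then A_I has finite index in Bₙ and is not central.

At q = 1 the matrices of Definition 1 are monomial, and pure braids act diagonally. So A_{(q−1)} contains the commutator subgroup of the pure braid group, which is not central.

At t = −1 we recover the familiar symmetric square of the reduced Burau representation. Take a basis e₁, …, e_{n−1} on which

σᵢe_{i−1} = e_{i−1} + eᵢ,  σᵢeᵢ = −q eᵢ,  σᵢe_{i+1} = e_{i+1} + q eᵢ,

and σᵢ fixes the other basis vectors. Substitution in Definition 1 shows that

v_{j,k} ↦ (e_j + ⋯ + e_{k−1})²

is equivariant at t = −1. It is injective because these squares are linearly independent. So A_{(t+1)} contains the kernel of the Burau representation. That kernel is non-trivial by Bigelow's theorem. It meets the center trivially, because the full twist acts by the scalar qⁿ.

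Finally, let I and J be unfaithful. A matrix congruent to 1 modulo I commutes, modulo IJ, with a matrix congruent to 1 modulo J. Hence [A_I, A_J] ⊂ A_{IJ}. By Lemma 2, the Zariski closures of ρ(A_I) and ρ(A_J) both contain SL_N. So some commutator has a non-scalar matrix. The center of Bₙ acts by scalars, so A_{IJ} is not central. ∎

**Corollary 1.** Let n ≥ 5, let m ≥ 1, and let J be an ideal of finite index in Λ. The isometries congruent to the identity modulo (q−1)ᵐ(t+1)ᵐJ lie in infinitely many cosets of Hₙ. They can be chosen to be integer linear combinations of braid matrices, all conjugate in Gₙ to a single braid matrix.

**Proof.** The ideal is unfaithful by Proposition 4. Take the matrices X_k from the proof of Theorem 2. They lie in the Z-span of ρ(Bₙ) by Proposition 2. ∎

Consequently, if unitarity together with conditions modulo one ideal I describes the Lawrence–Krammer image up to finite index and scalars, then ρ modulo I must already be faithful up to the center.

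## References

[1] S. Bigelow, The Burau representation is not faithful for n = 5, *Geom. Topol.* 3 (1999), 397–404.

[2] S. Bigelow, Braid groups are linear, *J. Amer. Math. Soc.* 14 (2001), 471–486.

[3] S. Bigelow, The Lawrence–Krammer representation, arXiv:math/0204057.

[4] J. Birman, *Braids, Links, and Mapping Class Groups*, Princeton University Press, 1974.

[5] T. Brendle, D. Margalit and A. Putman, Generators for the hyperelliptic Torelli group and the kernel of the Burau representation at t = −1, *Invent. Math.* 200 (2015), 263–310.

[6] R. Budney, On the image of the Lawrence–Krammer representation, arXiv:math/0202246.

[7] D. Krammer, Braid groups are linear, *Ann. of Math.* 155 (2002), 131–156.

[8] D. Lee, Salter's question on the image of the Burau representation of B₃, arXiv:2405.16607.

[9] D. Lee, Salter's question on the image of the Burau representation of B₄, arXiv:2412.11853.

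[10] I. Marin, Sur les représentations de Krammer génériques, *Ann. Inst. Fourier* 57 (2007), 1883–1925.

[11] L. Paoluzzi and L. Paris, A note on the Lawrence–Krammer–Bigelow representation, arXiv:math/0111186.

[12] N. Salter, Linear-central filtrations and the image of the Burau representation, arXiv:1903.11209.

[13] N. Scherich, Discrete real specializations of sesquilinear representations of the braid groups, arXiv:1910.04595.

[14] W. T. Song, The Lawrence–Krammer representation is unitary, arXiv:math/0202214.

[15] C. Squier, The Burau representation is unitary, *Proc. Amer. Math. Soc.* 90 (1984), 199–202.

[16] A. Stoimenow, The density of Lawrence–Krammer and non-conjugate braid representations of links, arXiv:0809.0033.
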